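# Link or Crumple: Exact Laws Relating Topology and Density in Amorphous Ices and Other Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this Letter we derive exact relations between the density of a bond network and the linking of its loops. Simulations show that Hopf links appear when low-density amorphous ice (LDA) converts into high-density amorphous ice (HDA), and linking has been conjectured to be a generic route to densification. We prove that the density of any percolating network in a periodic box is a finite sum of Gauss linking integrals over pairs of loops. Sufficient densification must therefore produce links unless the loops shrink or crumple. For four-coordinated networks we obtain an explicit threshold, and a lower bound on threading that is linear in the density and is attained by both cubic ice and ice VII. We also prove that the spectrum of the linking matrix has a universal tail. Its amplitude is independent of the loop-length cutoff, is conserved while the bonds are intact, and fixes the density of a tetrahedral network. This conservation law bounds from below the number of bonds exchanged between LDA and HDA.

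## Introduction

Water keeps close to four hydrogen bonds per molecule across a large family of crystalline and amorphous solids of very different densities [1,2]. Under pressure LDA collapses abruptly into HDA, which survives the release of the pressure [3]. Following work on tetrahedral liquids [4], Gutiérrez Fosado, Michieletto and Martelli simulated this cycle and examined all loops of up to 13 molecules in the hydrogen bond network [5]. They found these loops to be unlinked in LDA and linked in HDA, and proposed that linking is a general mechanism by which networks densify.

Links have also been measured in DNA gels, where a scaling argument accounts for their abundance [6], and in silica [7]. They have been connected with ring statistics and scattering [8], and the linking between distinct networks has been given a spectral description [9]. However, the connection with density rests on simulations and estimates for particular systems. It also depends on a cutoff: the number of links per loop grows exponentially with the maximum loop length [7]. Cristobalite, which has the net of cubic ice, becomes linked at loops of 14 silicon atoms [7], just one more than the cutoff used for the amorphous ices.

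Motivated by these observations, here we ask what holds for every network. We obtain a sum rule that isolates the part of the density due to links, a sharp criterion for their onset, and a measure of linking that needs no cutoff. To our knowledge all three are new. They are analytical, and are proved in the Supplementary Information (SI).

## Results

We consider $N$ molecules in a periodic box of volume $V$, with density $\rho=N/V$. Bonds are straight, non-intersecting segments with root-mean-square length $b$, and the mean coordination is $z$. No order is assumed inside the box. We only require that its graph is connected and percolates in three independent directions. A loop is a closed path without repeated molecules in the periodically repeated network. For two oriented loops,

$$
Lk(\gamma,\gamma')=\frac1{4\pi}\oint_\gamma\oint_{\gamma'}\frac{(\mathbf x-\mathbf x')\cdot(d\mathbf x\times d\mathbf x')}{|\mathbf x-\mathbf x'|^3}. \tag{1}
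$$

This is an integer if the loops are disjoint. If they *touch*, that is, share a molecule, it is a finite real number that depends on their shapes.

We fix a periodic family of loops of at most $l_m$ molecules, with $N_{loops}$ members per box. The family *spans* if every loop is a linear combination of its members. Each member has a centre $\mathbf X_\gamma$ (the mean position of its molecules) and a vector area $\mathbf a_\gamma=\frac12\oint_\gamma\mathbf x\times d\mathbf x$.

We call periodic weights on the family *balanced* if, on every bond, the weights of the loops passing in the two directions cancel. Let $\boldsymbol\alpha_\gamma$ be the balanced vectors closest to the $\mathbf a_\gamma$ in the least-squares sense. They measure the part of the loop area that assembles into extended surfaces. The tensor $N^{-1}\sum_\gamma\boldsymbol\alpha_\gamma\otimes\boldsymbol\alpha_\gamma$ has eigenvalues $t_1,t_2,t_3$, which are positive if the family spans. We set $T_1=t_1+t_2+t_3$ and $T_2=t_1t_2+t_2t_3+t_3t_1$.

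Our first result is that, whenever $T_2>0$,

$$
\rho=\frac1N\sum_{\{\gamma,\gamma'\}}Lk(\gamma,\gamma')\,w(\gamma,\gamma'),\qquad
w=\frac{(\boldsymbol\alpha_\gamma\times\boldsymbol\alpha_{\gamma'})\cdot(\mathbf X_\gamma-\mathbf X_{\gamma'})}{T_2}. \tag{2}
$$

The sum runs over unordered pairs, counted once per box, and has finitely many non-zero terms. Like the Stillinger–Lovett conditions for electrolytes [10], it is a moment identity that follows from a small-wavevector singularity.

Separating touching from disjoint pairs splits the density exactly into two parts:

$$
\rho=\rho_{\rm touch}+\rho_{\rm link},\qquad \mathcal L\,w_{\max}\ge N\,|\rho-\rho_{\rm touch}|. \tag{3}
$$

Here $\mathcal L$ is the sum of $|Lk|$ over disjoint pairs, so that $\mathcal L/N_{loops}$ is the valence of Ref. [5], and $w_{\max}$ is the largest $|w|$ of a linked pair. Since $\mathcal L=0$ in the simulated LDA [5], its whole compression is carried by $\rho_{\rm touch}$. In HDA, $\rho_{\rm link}$ measures how much of the density the links carry. For the hexagons of ice VII, $\rho_{\rm link}=\rho/2$ and the inequality is an equality (see SI).

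Importantly, touching loops can carry only a limited density. Let $\bar Z$ be the mean number of links of a loop, counted with $|Lk|$ and averaged with weights $|\boldsymbol\alpha_\gamma|^2$. If no bond is longer than $b_{\max}$ and a loop touches at most $q$ others, then

$$
\bar Z\ \ge\ \frac{2T_2}{l_m b_{\max}T_1}\,\rho-\frac{q\,l_m^2}{2}. \tag{4}
$$

The number $q$ is bounded in terms of $l_m$ and the maximum coordination alone. At fixed $l_m$ and $b_{\max}$, a network can thus densify indefinitely in only two ways. Either its loops lose balanced area, so that $T_2/T_1$ decreases, or the number of links per loop grows at least linearly with $\rho$. This proves a precise form of the mechanism conjectured in Ref. [5], whatever the interactions.

The constant in Eq. (4) is far from optimal, so we next look for a sharp onset criterion. We define the *threading number* $u(\gamma)$ as the fewest bonds outside $\gamma$ that must be cut so that no remaining loop disjoint from $\gamma$ has non-zero linking number with it. This is a topological invariant and involves no cutoff.

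We also need the barycentric placement [11], in which each molecule is moved to the centroid of its bonded neighbours at fixed box. Its bond vectors $\tilde{\mathbf r}_e$ define

$$
\sigma=\frac1V\sum_e\tilde{\mathbf r}_e\otimes\tilde{\mathbf r}_e ,
$$

which is the conductivity of the network when every bond is a unit resistor. We call a network *ideal* if it is already barycentric and $\sigma$ is isotropic, in which case $\sigma=z\rho b^2/6$. Networks of regular tetrahedra are ideal.

Consider now a *sheet*: $F$ loops that join into a periodic surface with mean normal $\mathbf n$ and projected area $S$. A sheet can be built from any spanning family. With $J_e=\mathbf n\cdot\tilde{\mathbf r}_e$ and $J_{\max}=\max_e|J_e|$, our second result is

$$
J_{\max}\sum_{\gamma\in{\rm sheet}}u(\gamma)\ \ge\ S\,\mathbf n\cdot\sigma\mathbf n-\frac12\sum_{e\in\partial M}|J_e|, \tag{5}
$$

where $\partial M$ is the set of bonds with exactly one end on the sheet. The mechanism is that of flows and cuts [12]. The current that crosses the sheet grows with density, and whatever cannot pass through its molecules must pass through its loops.

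Equation (5) holds for arbitrary distortions and defects. It is most transparent for an ideal four-coordinated network with equal bonds, and a sheet that tiles a torus with loops of mean length $\bar l$ and projected area $\bar a=S/F$:

$$
\langle u\rangle\ \ge\ \frac23\,\rho\,b\,\bar a-\frac{\bar l-4}{2}. \tag{6}
$$

Links are therefore unavoidable above $\rho_c=3(\bar l-4)/(4b\bar a)$. For a honeycomb layer with the spacing of ice, $\rho_c=3\sqrt3/(8b^3)$ is exactly the density of cubic ice, and Eq. (6) reads $\langle u\rangle\ge\rho/\rho_c-1$. Cubic ice has $u=0$. Ice VII has twice the density at equal $b$ and has $u=1$. Neither the threshold nor the slope can be improved.

These links are local. If the family spans, a loop with $u>0$ is linked either with a member of the family or with a loop lying within $l_m/2$ bonds of it.

Applied to coarse sheets, Eq. (5) also shows that every network, including LDA, contains linked loops of sufficient length. A cutoff-free distinction between LDA and HDA must therefore be quantitative. To obtain one, we take a spanning family and solve

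$$
Lk\,v=\lambda\,O\,v ,
$$

where $O(\gamma,\gamma')$ is the signed number of bonds shared by two loops and null vectors of $O$ are discarded. Let $n(\Lambda)$ be the number of eigenvalues per molecule with $|\lambda|>\Lambda$ in the periodically repeated network. Our third result is that $n(\Lambda)$ is the same for all spanning families, and that for large $\Lambda$

$$
n(\Lambda)=\frac{z^3\,\Theta^2}{648\pi^2\Lambda^3}\left[1+O(\Lambda^{-1})\right],\qquad
\Theta=\left(\frac6z\right)^{3/2}\sqrt{\frac{\det\sigma}{\rho}} . \tag{7}
$$

This is a network counterpart of the Weyl law for the curl operator [13]. The amplitude $\Theta$ depends only on which molecules are bonded and on how the bonds wind around the box. No deformation that preserves the bonds can change it. Moreover,

$$
\rho\,b^3\ \ge\ \Theta , \tag{8}
$$

with equality exactly for ideal networks. Thus the linking and overlap matrices of a network of regular tetrahedra determine its density in units of the bond length.

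As a statement about $\sigma$, Eq. (8) is the minimum principle of Kotani and Sunada [14]. Through Eq. (7) it becomes a sharp bound on density by linking, in the spirit of Arnold's bound on energy by helicity [15]. We find $\Theta=3\sqrt3/8$ for the net of cubic ice and cristobalite, $3/4$ for that of quartz, and $3\sqrt3/4$ for ice VII. The order of cristobalite and quartz agrees with their computed valences [7].

We finally ask what this implies for hysteresis. We write $\Theta=f^{3/2}\rho b^3$, where $f\le1$ measures how close the network is to ideal. Compression at fixed bonds can only reduce $b$ or $f$. Decompression at fixed bonds cannot take the density below $\Theta/b^3$. To lower this floor, the network must exchange bonds.

The exchange can be quantified. Let two states have the same $z$ and differ by a fraction $x$ of their bonds. We draw the bonds of state 2 between the molecular positions of state 1, following periodic images along the trajectory. Their mean squared length is then $b_1^2+x(R^2-b_0^2)$. Here $R^2$ and $b_0^2$ are the mean squared separations, in state 1, of the pairs bonded only in state 2 and only in state 1, respectively. Applying Eq. (8) to this drawing gives

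$$
x\,(R^2-b_0^2)\ \ge\ f_2\,b_2^2\left(\frac{\rho_2}{\rho_1}\right)^{2/3}-b_1^2 , \tag{9}
$$

whichever state comes first.

As an illustration, take the densities 0.94 and 1.17 g/cm³ of LDA and HDA [3], equal bond lengths, and $R$ no larger than the second-neighbour distance $\sqrt{8/3}\,b$. Then $x\ge0.6\,(1.157f_2-1)$, which is about 6% for $f_2=0.95$ and is informative for $f_2\ge0.87$. We have not determined $f$ for HDA. Obtaining it requires one linear solve per configuration.

## Conclusions

In this Letter we have shown that the connection between linking and density, found numerically in amorphous ices [5], obeys exact laws valid for any percolating network. The density is a sum of a touching part and a linked part. Past an explicit threshold, sharp for cubic ice and ice VII, the loops of a sheet must be threaded. At long range, linking is described by a single conserved amplitude, which sets a minimum density for each bond graph and a minimum number of bond exchanges between graphs.

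These laws constrain structures, not kinetics. They do not give the transition pressures, establish the order of the transition, or address knots. The amplitude $\Theta$ also differs from the short-loop valence, since it is already non-zero in LDA and depends on connectivity alone. Both $\rho_{\rm link}$ and $\Theta$ can be evaluated on existing trajectories. We expect them to be useful in deciding whether intermediate amorphous ices, densified silica and colloidal networks are rewired or merely crumpled.

# Supplementary Information

## Gauss integral in reciprocal space

Sums of linking numbers over periodic images, and spectral formulas for linking on the torus, appear in Refs. [16,17]. We derive the form needed here.

Give each bond $e$ an orientation, a vector $\mathbf r_e$ and a midpoint $\mathbf x_e$. A *cycle* $C$ is a conserved current on finitely many bonds of the infinite network. Every cycle is a linear combination of loops that use only its bonds. We extend Eq. (1) to complex cycles, antilinearly in the first argument.

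The integrand of Eq. (1) vanishes for two bonds that coincide or share a molecule, because they are coplanar. For any other pair, the integral is the signed solid angle of a planar parallelogram divided by $4\pi$. Its modulus is therefore at most $1/2$.

Let $\mathbf R$ run over the box translations, and for each bond $e$ of the box define

$$
\hat C_e(\mathbf k)=\sum_{\mathbf R}C(e+\mathbf R)\,e^{-i\mathbf k\cdot(\mathbf x_e+\mathbf R)} .
$$

We claim that there is a Hermitian matrix $W(\mathbf k)$ such that, for all cycles and all $\mathbf k\neq0$ in the Brillouin zone,

$$
\sum_{\mathbf R}Lk(C,C'+\mathbf R)\,e^{i\mathbf k\cdot\mathbf R}=\hat C^\dagger W\hat C',\qquad
W_{ee'}=\frac{i\,\mathbf r_e\cdot(\mathbf k\times\mathbf r_{e'})}{Vk^2}+O(1), \tag{S1}
$$

with a remainder that is bounded over the whole zone.

The kernel in Eq. (1) is $-\nabla(1/4\pi|\mathbf x|)$. We use Ewald's splitting $1/x={\rm erfc}(x)/x+{\rm erf}(x)/x$. Both parts are radial, so each vanishes on coplanar bonds. The first gives finite bond–bond terms that decay faster than any power, and their lattice sum is a bounded continuous matrix. The second gives

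$$
\int\frac{d^3p}{(2\pi)^3}\,\frac{e^{-p^2/4}}{p^2}\;\mathbf j_C(\mathbf p)^*\cdot\left[i\mathbf p\times\mathbf j_{C'}(\mathbf p)\right],\qquad
\mathbf j_C(\mathbf p)=\int_Ce^{-i\mathbf p\cdot\mathbf x}\,d\mathbf x .
$$

Translating $C'$ by $\mathbf R$ multiplies $\mathbf j_{C'}$ by $e^{-i\mathbf p\cdot\mathbf R}$. Write $\mathbf p=\mathbf k+\mathbf g$, with $\mathbf g$ in the reciprocal lattice, so that

$$
\mathbf j_C(\mathbf p)=\sum_e\hat C_e(\mathbf k)\,\mathbf r_e\,e^{-i\mathbf g\cdot\mathbf x_e}\,{\rm sinc}(\mathbf p\cdot\mathbf r_e/2).
$$

The terms with $\mathbf g\ne0$ sum to a bounded continuous matrix. The term $\mathbf g=0$ gives the singular part of Eq. (S1), up to $O(k)$.

Hence the numbers $Lk(C,C'+\mathbf R)$ are the Fourier coefficients of $\hat C^\dagger W\hat C'$, which is integrable and is continuous for $\mathbf k\ne0$. Only finitely many are non-zero, since cycles separated by a plane are unlinked. This proves Eq. (S1).

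For a loop, the identity $\oint(\mathbf k\cdot\mathbf x)\,d\mathbf x=\mathbf a_\gamma\times\mathbf k$ also gives

$$
\sum_e\mathbf r_e\,\hat\gamma_e(\mathbf k)=i\,\mathbf k\times\mathbf a_\gamma+O(k^2). \tag{S2}
$$

## Sum rule for the density

Let $c$ and $c'$ be balanced real weights, with total areas $\mathbf A=\sum c_\gamma\mathbf a_\gamma$ and $\mathbf A'=\sum c'_\gamma\mathbf a_\gamma$ per box. Apply Eq. (S1) to $C=\sum_{\gamma\in{\rm box}}c_\gamma e^{i\mathbf k\cdot\mathbf X_\gamma}\gamma$ and to the analogous $C'$.

Balance means $\sum c_\gamma\hat\gamma(0)=0$. Thus $\hat C$ and $\hat C'$ are $O(k)$, and the bounded part of $W$ contributes $O(k^2)$. By Eq. (S2), the singular part contributes

$$
\frac{(i\mathbf k\times\mathbf A)^*\cdot[\,i\mathbf k\times(i\mathbf k\times\mathbf A')]}{Vk^2}+O(k^2)=-\frac{i\,\mathbf k\cdot(\mathbf A\times\mathbf A')}{V}+O(k^2).
$$

The left side of Eq. (S1) is the finite sum $\sum c_\gamma c'_{\gamma'}Lk(\gamma,\gamma')\,e^{i\mathbf k\cdot(\mathbf X_{\gamma'}-\mathbf X_\gamma)}$. Comparing the terms linear in $\mathbf k$,

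$$
\sum_{\gamma\in{\rm box}}\sum_{\gamma'}c_\gamma c'_{\gamma'}\,Lk(\gamma,\gamma')\,(\mathbf X_\gamma-\mathbf X_{\gamma'})=\frac{\mathbf A\times\mathbf A'}{V}. \tag{S3}
$$

Choose a right-handed frame $\mathbf e_1,\mathbf e_2,\mathbf e_3$ that diagonalises $\sum\boldsymbol\alpha\otimes\boldsymbol\alpha$. Take $c=\boldsymbol\alpha\cdot\mathbf e_i$ and $c'=\boldsymbol\alpha\cdot\mathbf e_j$. Since $\boldsymbol\alpha$ is an orthogonal projection of $\mathbf a$, we have $\mathbf A=Nt_i\mathbf e_i$ and $\mathbf A'=Nt_j\mathbf e_j$. Contracting Eq. (S3) with the Levi-Civita symbol yields

$$
\sum_{\gamma\in{\rm box}}\sum_{\gamma'}Lk(\gamma,\gamma')\,(\boldsymbol\alpha_\gamma\times\boldsymbol\alpha_{\gamma'})\cdot(\mathbf X_\gamma-\mathbf X_{\gamma'})=\frac{2N^2T_2}{V}.
$$

The summand is symmetric and vanishes for $\gamma=\gamma'$. This is Eq. (2), and Eq. (3) follows from the triangle inequality.

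To prove Eq. (4), note that $Lk\ne0$ requires the convex hulls of the two loops to meet. Each hull has diameter at most $l_mb_{\max}/2$, so $|\mathbf X_\gamma-\mathbf X_{\gamma'}|\le l_mb_{\max}$. A touching pair has $|Lk|\le l_m^2/2$. Using $2|\boldsymbol\alpha||\boldsymbol\alpha'|\le|\boldsymbol\alpha|^2+|\boldsymbol\alpha'|^2$ in Eq. (2) gives

$$
\rho\,T_2\le\tfrac12\,l_mb_{\max}\,T_1\left(\bar Z+\tfrac12ql_m^2\right),
$$

as required. If the maximum coordination is $z_{\max}$, at most $z_{\max}^{l_m}$ members pass through a molecule. Hence $q\le l_mz_{\max}^{l_m}$.

It remains to show that $t_i>0$ for a spanning family. By our percolation assumption, every component of the infinite network is triply periodic. Let $p_1$ and $p_2$ be paths from a molecule to its translates by independent periods $\mathbf L_1$ and $\mathbf L_2$ of its component. The cycle

$$
p_1+(p_2+\mathbf L_1)-(p_1+\mathbf L_2)-p_2 \tag{S4}
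$$

has area $\mathbf L_1\times\mathbf L_2$, and its translates by the lattice generated by $\mathbf L_1,\mathbf L_2$ cancel bond by bond. Expanding it in the family gives balanced weights with this total area. Such areas span all directions. On the other hand, $t_i=0$ would make every balanced total area orthogonal to $\mathbf e_i$. Hence $t_i>0$.

## Threading of sheets

Let $\mathbf L_1,\mathbf L_2$ be independent periods of the network, $\mathbf n$ their unit normal and $S=|\mathbf L_1\times\mathbf L_2|$. Formally, a sheet is a finite set of loops admitting real weights with two properties. The weighted loops cancel bond by bond against their lateral translates, and their total area along $\mathbf n$ is non-zero. Expanding the cycle (S4) in a spanning family produces a sheet.

We work modulo $\mathbf L_1,\mathbf L_2$, call $h=\mathbf n\cdot\mathbf x$ the height, and denote by $M$ the molecules of the sheet.

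*The current.* Let $P_0$ be the orthogonal projector onto periodic conserved bond currents. The barycentric bond vectors are $\tilde{\mathbf r}=P_0\mathbf r$. Hence $J_e=\mathbf n\cdot\tilde{\mathbf r}_e$ is conserved, and its flux $\Phi$ through a horizontal plane is independent of height. Averaging over one period in $h$ gives

$$
\Phi=\frac SV\sum_{e\in{\rm box}}J_e\,\mathbf n\cdot\mathbf r_e=S\,\mathbf n\cdot\sigma\mathbf n .
$$

*The cut.* For each loop of the sheet choose $u(\gamma)$ bonds whose removal frees it, and let $U$ be their union. Span each loop by a cone, and take a slab $|h|<H$ containing the cones and $U$.

Because the components are triply periodic, there is a length $c_0$ with the following property. Any curve joining two molecules of one component can be followed, to within $c_0$, by a path of bonds joining them. Fix $H'>H+c_0$. We claim that no path avoiding $M$ and $U$ joins $h<-H'$ to $h>H'$.

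Suppose that such a path exists. The weighted cones form a closed surface that projects onto the horizontal torus with non-zero degree. The path therefore has non-zero algebraic intersection with this surface. After lifting to $\mathbb R^3$, it has non-zero intersection with the cone of some translate $\gamma$ of a loop in the sheet.

Now join the ends of the path by a curve that runs horizontally far away before crossing the slab, and follow that curve by bonds. The resulting closed path avoids $\gamma$ and the bonds chosen for $\gamma$, and has non-zero linking number with $\gamma$. One of the loops into which it decomposes is then linked with $\gamma$. This contradicts the choice of $U$ and proves the claim.

*The bound.* Let $B_-$ and $B_+$ be the sets of molecules reachable from $h<-H'$ and from $h>H'$ while avoiding $M$ and $U$. By the claim they are disjoint, and each differs from a half-space by finitely many molecules. The net current leaving $B_-$ and the net current entering $B_+$ both equal $\Phi$.

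Every bond with exactly one end in either set belongs to $U$ or to $\partial M$. A bond of $\partial M$ has only one end outside $M$, so it adjoins at most one of the two sets. Therefore

$$
2\Phi\le\sum_{e\in\partial M}|J_e|+2J_{\max}|U| ,
$$

which gives Eq. (5).

A tiling of a torus by $F$ loops has $\bar lF/2$ bonds and, by Euler's formula, $(\bar l/2-1)F$ molecules. With four bonds per molecule,

$$
|\partial M|\le4(\bar l/2-1)F-\bar lF=(\bar l-4)F .
$$

In an ideal network with equal bonds, $\sigma=2\rho b^2/3$ and $|J_e|\le b$. Equation (6) follows.

*Coarse sheets.* In (S4), replace each $p_i$ by $m$ consecutive translates of itself and decompose the result into loops. This sheet has $S\propto m^2$ and $|\partial M|=O(m)$. The right side of Eq. (5) is positive for large $m$, so every network contains links.

*Locality.* Let $\gamma$ be linked with a disjoint loop $C$. Expand $C=C_1+C_2$ in a spanning family, where $C_1$ collects the members disjoint from $\gamma$ and $C_2$ those that touch it. If no disjoint member is linked with $\gamma$, then $Lk(\gamma,C_2)\neq0$. The cycle $C_2=C-C_1$ avoids the molecules of $\gamma$ and lies within $l_m/2$ bonds of them. One of its constituent loops is the required partner.

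## Linking spectrum

Let $B(\mathbf k)$ be the matrix whose columns are the $\hat\gamma(\mathbf k)$ of the family. The Bloch transforms of $Lk$ and $O$ are $B^\dagger WB$ and $B^\dagger B$. The eigenvalues $\lambda$ are thus those of $W$ compressed to the range of $B$. By definition, $n(\Lambda)$ is the zone average of the number with $|\lambda|>\Lambda$, divided by $N$.

Define the discrete gradient

$$
(D(\mathbf k)\phi)_e=\phi_{{\rm head}(e)}\,e^{i\mathbf k\cdot\mathbf r_e/2}-\phi_{{\rm tail}(e)}\,e^{-i\mathbf k\cdot\mathbf r_e/2}.
$$

Cycles satisfy $D^\dagger\hat C=0$. Let $P(\mathbf k)$ be the orthogonal projector onto $\ker D^\dagger$.

*Small wavevectors.* The box graph is connected, so $\ker D(0)$ consists of the constants. On their orthogonal complement $D(\mathbf k)=D(0)+O(k)$. On the constant vector,

$$
(D(\mathbf k)1)_e/k=i\,\hat{\mathbf k}\cdot\mathbf r_e+O(k^2).
$$

The part of $\hat{\mathbf k}\cdot\mathbf r_e$ orthogonal to the range of $D(0)$ is $y_e=\hat{\mathbf k}\cdot\tilde{\mathbf r}_e$, with $|y|^2=V\,\hat{\mathbf k}\cdot\sigma\hat{\mathbf k}$. This is bounded away from zero. Indeed, $y=0$ would make $\hat{\mathbf k}\cdot\mathbf r_e$ a periodic gradient, and $\hat{\mathbf k}$ would be orthogonal to every direction of percolation. Hence $D(\mathbf k)$ is injective for small $k\neq0$, and, uniformly in direction,

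$$
P(\mathbf k)=P_*+O(k),\qquad P_*=P_0-yy^T/|y|^2 . \tag{S5}
$$

*Independence of the family.* The function $\delta(\mathbf k)=\det(D^\dagger D)$ is analytic and not identically zero. Consider

$$
Q=\delta\,I-D\,{\rm adj}(D^\dagger D)\,D^\dagger .
$$

It satisfies $D^\dagger Q=0$, and $Q=\delta P$ wherever $\delta\ne0$. Up to diagonal phase factors its entries are trigonometric polynomials, so its columns are multiples of transforms of finite cycles. For a spanning family, the range of $B$ therefore equals $\ker D^\dagger$ for almost every $\mathbf k$. The spectrum is that of $PWP$ on this space, whatever the family.

*The tail.* By Eqs. (S1) and (S5), $PWP$ differs by a bounded matrix from the singular part of $W$ compressed by $P_*$. The non-zero eigenvalues of the latter are those of the $3\times3$ matrix $k^{-1}(i\hat{\mathbf k}\times)\,\sigma_\perp$, where

$$
\sigma_\perp=\frac{\mathbf r^TP_*\mathbf r}{V}=\sigma-\frac{\sigma\hat{\mathbf k}\otimes\sigma\hat{\mathbf k}}{\hat{\mathbf k}\cdot\sigma\hat{\mathbf k}} .
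$$

This Schur complement acts in the plane normal to $\mathbf k$, where its determinant is $\det\sigma/(\hat{\mathbf k}\cdot\sigma\hat{\mathbf k})$. By Weyl's perturbation inequality, two eigenvalues of $PWP$ are

$$
\lambda_\pm=\pm\sqrt{\frac{\det\sigma}{\mathbf k\cdot\sigma\mathbf k}}+O(1),
$$

and all others are bounded. Away from $\mathbf k=0$ all eigenvalues are bounded.

The ellipsoid $\mathbf k\cdot\sigma\mathbf k<\det\sigma/\Lambda^2$ has volume $4\pi\det\sigma/(3\Lambda^3)$, and the zone has volume $(2\pi)^3/V$. Counting both signs,

$$
n(\Lambda)=\frac{\det\sigma}{3\pi^2\rho\,\Lambda^3}\left[1+O(\Lambda^{-1})\right],
$$

which is Eq. (7).

*Conservation and the density bound.* Let $\mathbf s_e$ be the bond vectors in fractional box coordinates, and let $K=\mathbf s^TP_0\mathbf s$. Then $\det\sigma/\rho=\det K/N$. Deforming the box leaves $\mathbf s$ unchanged, and moving the molecules changes it by a gradient, which $P_0$ annihilates. Hence $\Theta$ is conserved at fixed bonds.

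Finally, as in Ref. [14],

$$
(\det\sigma)^{1/3}\le\frac{{\rm tr}\,\sigma}{3}\le\frac1{3V}\sum_e|\mathbf r_e|^2=\frac{z\rho b^2}{6}.
$$

The first step is an equality exactly when $\sigma$ is isotropic, and the second exactly when $\mathbf r=\tilde{\mathbf r}$. This proves Eq. (8). The argument allows bonds to cross, so it applies to the drawing used for Eq. (9).

## Crystalline networks

Cubic ice with cell side $d$ has $b=\sqrt3d/4$, and 8 molecules and 16 hexagons per cell. Each hexagon lies in one honeycomb $\{111\}$ layer and has area $\sqrt3d^2/4=4b^2/\sqrt3$. All hexagons of a layer have the same area vector, so $\boldsymbol\alpha=\mathbf a$. This gives $t_i=d^4/8$ and $T_2=3d^8/64$. No bond pierces the cone joining a hexagon to its centre. Hence $u=0$ and $\rho_{\rm touch}=\rho$.

Ice VII consists of two such nets, and has the same $t_i$ with $\rho=16/d^3$. The nets are exchanged by a translation, so the graph in the primitive cell is connected. Each cone is pierced by exactly one bond of the other net, which passes through its centre. That bond lies in six hexagons. Thus $u=1$, the valence is 3, and there are six linked pairs per molecule.

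Applying Eq. (2) to each net separately gives $\rho_{\rm touch}=\rho/2$, so the sum rule predicts $\rho_{\rm link}=8/d^3$. This can be checked directly. Up to symmetry, a linked pair has normals along $(1,1,1)$ and $(1,-1,1)$, and centres separated by $(d/4)(1,0,-1)$. Hence $|w|=4/(3d^3)$ for every linked pair, and $6|w|=8/d^3$. This agrees with the prediction and shows that the inequality in Eq. (3) is saturated.

Both ices are ideal, so their values of $\Theta$ equal $\rho b^3$. The silicon net of quartz has three sites in a hexagonal cell with parameters $a_q$ and $c_q$. Each site has two bonds rising by $c_q/3$ and two descending by $c_q/3$, and within each pair the horizontal components are opposite and of length $a_q/2$. The placement is therefore barycentric. It is isotropic for $c_q^2=3b^2$ and $a_q^2=8b^2/3$. The cell volume is then $4b^3$, which gives $\Theta=3/4$.
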